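\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}[1]{(\ref{#1})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Orthogonal polynomials on a lattice with holes and perfect state transfer in nearly uniform spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The positive continuous coupling profiles of long zero-field $XX$ chains with perfect state transfer in linear time are completely characterized. The shortest transfer time over $N$ bonds with all couplings in $[\rho,1]$ is shown to be asymptotic to $\pi N/(4\sqrt{1-\rho^2})$. Exact transfer in linear time is thus possible with couplings as nearly equal as one wishes.
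\end{abstract}

\section{Introduction}

The design of quantum wires keeps raising new questions about orthogonal polynomials. This paper answers one that goes back to the first models of perfect state transfer (PST). How nearly uniform can the couplings of a spin chain be, if the chain is to transfer states exactly and quickly?

A uniform $XX$ chain with more than three sites has no end-to-end PST \cite{CDEL}. The Krawtchouk chain does have it \cite{Albanese,CDEL}, and no chain is faster: if there are $N$ couplings, none exceeding $1$, the transfer takes a time at least $(\pi/4-o(1))N$ \cite{Yung}. However, the ratio of the largest to the smallest Krawtchouk coupling grows like $\sqrt N$. The para-Krawtchouk chains of Vinet and Zhedanov \cite{VZ_para} share this drawback, which matters because a device offers only a limited range of couplings.

Two remedies have been explored. Karbach and Stolze \cite{KS} moved the levels of a uniform chain slightly, onto a fine grid, and found that the couplings change little. A grid that resolves the smallest gap of the uniform chain gives a transfer time at least of order $N^2$. The other remedy is to accept imperfect transfer \cite{Apollaro,Surgery}. As far as we know, it has remained open whether exact transfer, linear time and a prescribed narrow range of couplings can be had together.

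We show that they can, and we find the exact price. If the couplings must lie in $[\rho,1]$, the optimal time exceeds that of the Krawtchouk chain by the asymptotic factor $(1-\rho^2)^{-1/2}$. Keeping all couplings within a factor of two, for instance, costs less than $16\%$ in time. The construction is a case of a more general result. A smooth profile of couplings defines a classical motion along the chain, and this motion imposes two simple conditions for PST. We prove that they are also sufficient. The arithmetic constraints of PST can always be met by corrections to the couplings that tend to zero uniformly.

The plan is the following. Section 2 recalls the link between PST and orthogonal polynomials, and Section 3 states the results. The necessary conditions and the lower bound on the time are proved in Section 4. In Section 5 the chains are constructed by removing pairs of points from a uniform lattice. Sections 6 and 7 study the resulting weights. Sections 8 and 9 give the asymptotics of the polynomials in the bulk of the chain and near its ends.

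\section{Jacobi matrices and chains with perfect state transfer}

On the one-excitation subspace, an $XX$ chain with sites $0,\dots,N$ acts by the Jacobi matrix
\be
Je_n=J_{n+1}e_{n+1}+B_ne_n+J_ne_{n-1},\qquad J_1,\dots,J_N>0,\quad J_0=J_{N+1}=0 .
\ee
The $J_n$ are the couplings and the $B_n$ the magnetic fields. Let $x_0<\dots<x_N$ be the eigenvalues and $P(x)=\prod_s(x-x_s)$. The normalized eigenvectors have components $\sqrt{w(x_s)}\,p_n(x_s)$, where the $p_n$ are the polynomials orthonormal for the weights $w(x_s)$.

The chain has PST at time $T$ if $e^{iTJ}e_0=e^{i\phi}e_N$ with $\phi$ real. This holds if and only if \cite{Kay}

(i) all the gaps $x_{s+1}-x_s$ are odd multiples of $\pi/T$;

(ii) $J$ commutes with the reflection $e_n\mapsto e_{N-n}$.

\noindent
The operator $e^{iTJ}$ is then this reflection, up to a phase. Any $N+1$ distinct real numbers form the spectrum of exactly one Jacobi matrix obeying (ii), and its weights are \cite{VZ_PST}
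\be
w(x_s)=\frac{J_1\cdots J_N}{|P'(x_s)|}. \label{w}
\ee
If the spectrum is symmetric about $0$, so are the weights, and all $B_n$ vanish.

For a transfer in time $O(N)$ with bounded couplings, (i) confines the levels to a grid whose step is comparable to their spacing. Rounding a given spectrum to this grid is not a small perturbation. The bi-lattice $\{2s\}\cup\{2s+\gamma\}$ shows what can happen. For odd $N$ it gives \cite{VZ_para}
\be
J_n^2=\frac{n(N+1-n)}{4}\cdot\frac{(N+1-2n)^2-\gamma^2}{(N+1-2n)^2-1}. \label{para}
\ee
The mean density of levels does not depend on $\gamma$, yet the central coupling is proportional to $\gamma$. Potential theory \cite{Rakhmanov,KVA} sees only the density and misses such a defect. The strong asymptotics of \cite{BKMM} concern regularly spaced nodes with smooth weights. Our main task is to find a rounding that leaves no defect at any site.

We shall use the arcsine density of $[-s,s]$ and the Green function of its complement,
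\be
\omega_s(y)=\frac{\mathbf 1_{|y|<s}}{\pi\sqrt{s^2-y^2}},\qquad
g_s(z)=\int\log|z-y|\,\omega_s(y)\,dy-\log\frac s2 .
\ee
On the real line, $g_s(y)=0$ for $|y|\le s$ and $g_s(y)=\operatorname{arccosh}(|y|/s)$ otherwise.

\section{Limiting profiles and the optimal transfer time}

Let $a$ be a positive continuous function on $[0,1]$ and let $\tau>0$. Call $(a,\tau)$ \emph{attainable} if for all large $N$ there is a zero-field chain with PST at a time $T_N$, such that
\be
T_N/N\to\tau,\qquad \max_{1\le n\le N}|J_n-a(n/N)|\to0 .
\ee

\medskip\noindent
{\bf Theorem 1.} {\it The pair $(a,\tau)$ is attainable if and only if

{\rm (A)} $a(1-t)=a(t)$, and $a$ is nondecreasing on $[0,1/2]$;

{\rm (B)} for every real $E$,}
\be
\tau_a(E):=\int_{\{t:\,2a(t)>|E|\}}\frac{dt}{\sqrt{4a(t)^2-E^2}}\le\tau . \label{B}
\ee

A classical particle with Hamiltonian $2a(t)\cos p$ and energy $E$ has speed $\sqrt{4a(t)^2-E^2}$. Condition (A) says that no barrier separates the particle from its mirror image. Condition (B) says that it has time to cross the region accessible to it.

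Let $T_N(\rho)$ be the infimum of the PST times of zero-field chains with $\rho\le J_n\le1$ for all $n$. No regularity in $n$ is assumed here.

\medskip\noindent
{\bf Theorem 2.} {\it For $0<\rho<1$,
\be
\lim_{N\to\infty}\frac{T_N(\rho)}{N}=\frac{\pi}{4\sqrt{1-\rho^2}} . \label{main}
\ee
The lower bound also holds with arbitrary magnetic fields, if the condition $J_n\le1$ is replaced by $x_N-x_0\le4$.}

\medskip
The limit $\rho\to0$ gives back the constant of \cite{Yung}. Letting $\rho\to1$ slowly, one sees that zero-field chains with $\max_n|J_n-1|\to0$ and PST within prescribed times $t_N$ exist if and only if $t_N/N\to\infty$.

The upper bound in \re{main} follows from Theorem 1. Take the central part of the Krawtchouk profile,
\be
a(t)=\sqrt{1-(1-\rho^2)(1-2t)^2}.
\ee
Extending the integral \re{B} to all real $t$ where the radicand is positive gives $\tau_a(E)\le\pi/(4\sqrt{1-\rho^2})$. Apply Theorem 1 with a slightly larger value of $\rho$ and rescale the couplings by $1+o(1)$, so that they lie in $[\rho,1]$.

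\section{Necessary conditions}

{\it Conditions (A) and (B).} Let $(a,\tau)$ be attainable. Computing the traces of the powers of $J$ shows that the eigenvalues have the limiting density $\int_0^1\omega_{2a(t)}(E)\,dt=\tau_a(E)/\pi$ (cf.\ \cite{KVA}). The gaps are at least $\pi/T_N$, so \re{B} holds almost everywhere. It holds everywhere because $\tau_a$ is lower semicontinuous.

The symmetry of $a$ comes from (ii). Suppose that $a(t_1)>a(t_2)$ with $0<t_1<t_2<1/2$. Fix $E_0$ strictly between $2a(t_2)$ and $2a(t_1)$, and a closed interval $I\subset(t_1,1/2)$ about $t_2$ on which $2a<E_0$. Let $g$ be continuous, zero on $[-E_0,E_0]$, and equal to $1$ at $2a(t_1)$. Let $v$ be the normalized indicator of $\lfloor\sqrt N\rfloor$ consecutive sites near $t_1N$. Then $\|(J-2a(t_1))v\|\to0$, so $\|g(J)v-v\|\to0$.

Let $\Pi$ project onto the sites with $n/N$ in the middle half of $I$. For a fixed polynomial $q$ and large $N$ we have $\Pi q(J)=\Pi q(J_I)$, where the restriction $J_I$ of $J$ to $I$ has norm less than $E_0$. Approximating $g$ by polynomials gives $\|\Pi g(J)\|\to0$. Now let $\chi$ be multiplication by a smooth function of $n/N$ that drops from $1$ to $0$ within the middle third of $I$. Then $[J,\chi]=\Pi[J,\chi]\Pi$ has norm $O(1/N)$. The mean of $\chi$ in the state $e^{isJ}g(J)v$ therefore changes by $o(1)$ over $0\le s\le T_N$. But $e^{iT_NJ}$ is the reflection up to a phase, so this mean goes from $1-o(1)$ to $o(1)$. This contradiction proves (A).

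\medskip\noindent
{\it The lower bound in Theorem 2.} Consider PST chains with $J_n\ge\rho$, $x_N-x_0\le4$ and $T/N\to\tau<\infty$ along a sequence of values of $N$. This includes zero-field chains with $J_n\le 1$. Shift the spectra into $[-2,2]$. Along a subsequence, the normalized counting measures of the eigenvalues converge to a measure $\nu$ with density at most $\tau/\pi$, the numbers $N^{-1}\log(J_1\cdots J_N)$ converge to some $c$, and $J$ converges entrywise to a half-infinite Jacobi matrix $J^\infty$. Put
\be
\Gamma(z)=\int\log|z-x|\,d\nu(x)-c .
\ee
This function is continuous. The corner entry of the resolvent is $J_1\cdots J_N/P(z)$, and its modulus is at most $1/|\Im z|$. Hence $\Gamma\ge0$ everywhere.

Since the gaps are at least $\pi/T$, the eigenvalues within $\eps$ of $x_s$ contribute $O(\eps\log(1/\eps))$ to $N^{-1}\log|P'(x_s)|$. Thus \re{w} gives $w(x_s)=\exp(-N\Gamma(x_s)+o(N))$ uniformly in $s$, and $\Gamma$ vanishes on the spectrum of $J^\infty$. Testing $J^\infty$ on long constant and alternating vectors shows that this spectrum has diameter at least $4\rho$. After a translation we may assume that
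\[
\Gamma(\pm s_0)=0,\quad s_0\ge2\rho,\qquad [-s_0,s_0]\cup\operatorname{supp}\nu\subset[-b_-,b_+],\quad b_-+b_+=4 .
\]

Consider
\be
M(s)=\int\Gamma(y)\,\omega_s(y)\,dy=\int g_s\,d\nu+\log\frac s2-c .
\ee
For $|y|<s_0<s$ we have $\omega_s(y)<\omega_{s_0}(y)$. Within $\eps$ of $\pm s_0$ we have $\Gamma=O(\eps\log(1/\eps))$, because $\nu$ has a bounded density. Therefore $M(s_0+\eps)-M(s_0)\le O(\eps^{3/2}\log(1/\eps))$, and $M'(s_0)\le0$. Differentiating the second expression for $M$, we obtain
\[
1\le\int_{|x|>s_0}\frac{|x|\,d\nu(x)}{\sqrt{x^2-s_0^2}}
\le\frac\tau\pi\Big(\sqrt{b_+^2-s_0^2}+\sqrt{b_-^2-s_0^2}\Big)
\le\frac{2\tau}{\pi}\sqrt{4-s_0^2}\le\frac{4\tau}{\pi}\sqrt{1-\rho^2}.
\]
The third inequality is the concavity of $b\mapsto\sqrt{b^2-s_0^2}$. This is the required bound.

\section{A lattice with pairs of holes}

The rest of the paper proves that (A) and (B) are sufficient.

\medskip\noindent
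{\it Regular profiles.} By a diagonal argument, a uniform limit of attainable pairs is attainable. We may therefore regularize $a$. Let $\lambda$ be the distribution of $v=4a(t)^2$, so that $\tau_a(E)=\int_{v>E^2}(v-E^2)^{-1/2}d\lambda(v)$. Averaging small translates of $\lambda$ to the left preserves \re{B}, and produces a smooth density supported in a slightly larger interval $(v_0,v_1)$ with $v_0>0$. Approximate this density on $[v_0,v_1]$, with error at most $\eps/\sqrt{v_1-v}$, by a positive nonconstant polynomial divided by $\sqrt{v_1-v}$, and normalize. This increases $\sup\tau_a$ by $O(\eps)$. The symmetric profiles obeying (A) with these distributions converge uniformly to $a$, since they are given by quantile functions and $a$ is continuous. So we assume that $\lambda$ has this special form and, increasing $\tau$ slightly, that $\sup\tau_a<\tau$.

Put $r(t)=a(t)/a(1/2)$. From now on $\rho=r(0)$. Choose
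\[
R=2a(1/2)\tau N/\pi+O(1)\quad\text{such that}\quad m=R-N/2\ \text{ is an even integer.}
\]
We shall build chains with $T=\pi$ and $J_n\approx Rr(n/N)/2$. Multiplying the couplings by $2a(1/2)/R$ then gives the profile $a$ and the time $\tau N+O(1)$.

Let $\kappa$ be the image under $r$ of the measure $(N/R)\,dt$ on $[0,1/2]$. It has the form
\[
d\kappa(s)=A(s^2)\,s\,(1-s^2)^{-1/2}ds,\qquad \rho\le s\le1,
\]
with $A$ a positive nonconstant polynomial. It depends on $N$ only through a factor $1+O(1/N)$, which we suppress. For $\rho\le r\le1$ define
\be
\beta_r=\int_\rho^r\omega_s\,d\kappa(s),\qquad V_r=\int_\rho^r g_s\,d\kappa(s),\qquad V=V_1,\qquad \alpha=\tfrac12-\beta_1 .
\ee
On the real line, $V=0$ on $[-\rho,\rho]$, $V=V_r$ on $[-r,r]$, and $V>V_r$ outside $[-r,r]$ if $r<1$. If $r=r(n/N)$ with $n\le N/2$, then $R\int\beta_r=n$. In the same way $R\int_{-1}^1\alpha=m$.

The function $\beta_1$ is bounded below on $(-1,1)$ and extends continuously to $[-1,1]$. It equals $\tau_a(2a(1/2)y)/(2\tau)$ up to a factor $1+O(1/N)$. Hence
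\be
0<\alpha_-\le\alpha(y)\le\alpha_+<\tfrac12 . \label{alpha}
\ee
We shall need the following property.

\smallskip
(I) For $\rho<r<1$, the functions $1,\beta_1,\beta_r$ are analytic and linearly independent on each of $(0,\rho)$ and $(\rho,r)$.

\smallskip\noindent
Indeed, for $\rho<y<1$,
\[
\beta_1(y)=\frac1{2\pi}\int_0^1\frac{A(y^2+(1-y^2)v)}{\sqrt{v(1-v)}}\,dv
\]
is a nonconstant polynomial, whereas $\beta_r$ vanishes like $\sqrt{r-y}$ at $r$. On $(0,\rho)$, a linear relation continues to the imaginary axis, where both functions decay, so its constant term is zero. The Taylor coefficients at $0$ then show that a combination of $\kappa$ and $\kappa|_{[\rho,r]}$ annihilates all $s^{-2j-1}$, $j\ge0$. That combination must be trivial.

\medskip\noindent
{\it The spectrum.} Fix a smooth even function $\theta$ on $[-1,1]$ with zero integral. It will serve to adjust the ends of the chain. Constants below may depend on $a,\tau,\theta$, but not on $N$ or $n$. The measure
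\be
d\sigma(x)=\big(\alpha(x/R)+R^{-1}\theta(x/R)\big)\,dx
\ee
on $[-R,R]$ has mass $m$. Cut $[-R,R]$ into consecutive cells $I_j$ of $\sigma$-measure $1$, and let $\eta_j$ be the $\sigma$-median of $I_j$. The cells have bounded length. We use three scales,
\be
Q=N^{1/5},\qquad \ell=N^{1/4},\qquad L=N^{3/10}.
\ee

Divide $[0,R]$ into blocks of length between $L$ and $2L$. Call a block \emph{good} if there are an \emph{odd} integer $h$ and an integer $k$ such that
\be
Q/\log N\le h\le Q\log N,\qquad |h\alpha(x/R)-k|\le2/Q\quad\text{throughout the block.} \label{good}
\ee
We take the least such $h$. In each good block, replace the points $\eta_j$ by the arithmetic progression with difference $h/k$ that starts at the first of them. This moves them by $O(LQ^{-2}\log N)=o(1)$. Leave the other blocks unchanged.

Let $\Lambda=\{-R,-R+1,\dots,R\}$. Round each of the resulting positive points to the nearest point $c_j$ of $\Lambda+\frac12$, breaking ties upwards, and define the negative $c_j$ by symmetry. By \re{alpha}, the points being rounded are more than $2$ apart and more than $1$ away from $\pm R$. So the pairs $\{c_j-\frac12,c_j+\frac12\}$ are disjoint subsets of $\Lambda$. Our spectrum is
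\be
X=\Lambda\setminus\bigcup_j\{c_j-\tfrac12,\,c_j+\tfrac12\}.
\ee
It is symmetric, it has $2R+1-2m=N+1$ points, and its gaps are odd. It therefore defines a zero-field chain with PST at time $\pi$. Within a good block, apart from a bounded distance from its ends, $X$ has period $h$ and has $h-2k$ points per period.

In the language of \cite{VZ_PST}, this chain results from $m$ steps of spectral surgery on a Krawtchouk chain. By \re{w}, and with $w=0$ off $X$,
\be
w(x)=\mathrm{const}\cdot\frac{\prod_j\big((x-c_j)^2-\frac14\big)}{(R+x)!\,(R-x)!},\qquad x\in\Lambda. \label{wx}
\ee

Two facts will be proved about it. Let $\mu_n=\sum_xw(x)p_n(x)^2\delta_{x/R}$ be the rescaled spectral measure of the site $n$.

\medskip\noindent
{\bf Proposition 1.} {\it There is a positive even function $f_*$ on $[-\rho,\rho]$, independent of $\theta$, with $f_*$ and $1/f_*$ integrable and the following property. Let $f_\theta$ be the probability density on $[-\rho,\rho]$ proportional to $f_*e^{U_\theta}$, where $U_\theta(y)=2\int\log|y-y'|\,\theta(y')\,dy'$. Whenever $d\to\infty$ and $d/N\to0$,}
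\be
\frac Rd\sum_{Ry\le x<Ry+d}w(x)\longrightarrow f_\theta(y)\quad\text{\it in }L^1(dy). \label{window}
\ee

\noindent
{\bf Proposition 2.} {\it If $n\le N/2$, $n\to\infty$ and $n/N\to t$ along a sequence of values of $N$, then $\mu_n$ converges weakly to $\omega_{r(t)}(y)\,dy$.}

\medskip
These facts imply Theorem 1. Let $n$ be as in Proposition 2 and let $u_i$ be subsequential limits of $(J_{n+i}/R)^2$, $i\in\mathbb Z$. The proposition applies to every $n+i$, by (ii) if $n+i>N/2$. The second moments give $u_i+u_{i+1}=r(t)^2/2$, so $u_i$ has period two. The fourth moments give $(u_0+u_1)^2+2u_0u_1=3r(t)^4/8$. Thus $u_0=u_1$ and $J_n/R\to r(t)/2$. For fixed $n$, Proposition 1 shows that $J_n/R$ tends to the recurrence coefficient $a_n^\theta$ of the weight $f_\theta$. Considering subsequences, we get
\be
\limsup_{N\to\infty}\ \max_n|2J_n/R-r(n/N)|\le\sup_n|2a_n^\theta-\rho| . \label{sup}
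\ee

Let $f_0^{\rm sc}$ be the semicircle density on $[-\rho,\rho]$. For an even probability density on this interval, such as $f_\theta$, the sum rule of Killip and Simon \cite{KiS} reads
\be
\sum_{n\ge1}\Big(\frac{4(a_n^\theta)^2}{\rho^2}-1-\log\frac{4(a_n^\theta)^2}{\rho^2}\Big)=\int f_0^{\rm sc}\log\frac{f_0^{\rm sc}}{f_\theta}\,dy . \label{sum}
\ee
The right side tends to $0$ if $U_\theta$ is replaced by ever wider truncations of $\log(f_0^{\rm sc}/f_*)$. Each truncation is a bounded almost everywhere limit of even continuous functions. Up to constants, the $U_\theta$ are uniformly dense among those. In fact $\theta=T_{2j}(y)/\sqrt{1-y^2}$, with $T_{2j}$ the Chebyshev polynomial, gives $U_\theta=-\pi T_{2j}/j$, and this $\theta$ is an $L^{3/2}$ limit of admissible ones. So $\theta$ can be chosen to make \re{sum}, and hence \re{sup}, arbitrarily small. A diagonal argument finishes the proof.

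\section{Estimates for the weights and the polynomials}

Suppose that the counting function of a set of points $\xi_i\in[-R,R]$ differs by $O(1)$ from that of a bounded density $f(x/R)$ on this interval. Integration by parts gives
\be
\sum_i\log^+|x-\xi_i|=\int\log|x-x'|\,f(x'/R)\,dx'+O(\log N),\qquad x\in[-R,R]. \label{parts}
\ee
For $f=\beta_r$ the integral is $RV_r(x/R)+C_r$, where $C_r$ does not depend on $x$. The set $X$ satisfies the hypothesis with $f=2\beta_1$. Since the weights sum to $1$ and $\min V=0$, we find
\be
w(x)=N^{O(1)}e^{-2RV(x/R)},\qquad x\in X. \label{crude}
\ee

\medskip\noindent
{\it The polynomials.} Let $n\le N/2$ and $r=r(n/N)$. For a suitable constant $C$, the function
\be
u(z)=C\log N+RV_r(z/R)-\log|p_n(z)| \label{u}
\ee
satisfies
\be
u\ge0\ \text{ on }\mathbb C,\qquad u(\infty)=O(\log N). \label{ubound}
\ee

To see this, note that $|p_n|\le w^{-1/2}$ on $X$. Interpolate $p_n$ at the points $x_0,x_2,x_4,\dots$, of which there are more than $n$. By \re{parts} with $f=\beta_1$, the Lagrange basis polynomial of $x_s$ is at most $N^{O(1)}e^{RV(x/R)-RV(x_s/R)}$ in modulus on $[-R,R]$. Hence $|p_n(x)|\le N^{O(1)}e^{RV(x/R)}$ there. Since $V=V_r$ on $[-r,r]$ and $R\int\beta_r=n$, the maximum principle outside $[-rR,rR]$ gives $u\ge0$.

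Next take the monic polynomial of degree $n$ whose zeros are the quantiles of $\beta_r(x/R)\,dx$. By \re{parts}, \re{crude} and $V_r\le V$, its norm is at most $N^{O(1)}e^{C_r}$. The leading coefficient of $p_n$ is thus at least $N^{-O(1)}e^{-C_r}$, which is the bound on $u(\infty)$.

\medskip\noindent
{\it The weights in a good block.} Let $x_*$ lie in a good block, at distance at least $L/\log N$ from its ends. Let $y_*=x_*/R$ stay in a compact subset of $(0,1)\setminus\{\rho\}$, and put $L'=L/(4\log N)$. Then, uniformly for $x\in X$ with $|x-x_*|\le L'$,
\be
w(x+h)=w(x)\,e^{-2hV'(y_*)}(1+o(1)). \label{ratio}
\ee

Let $D(x)$ be the counting function of $X$ minus that of the density $2\beta_1(x/R)$. It is bounded. Up to a constant,
\[
-\log w(x)=2\int\log^+|x-x'|\,\beta_1(x'/R)\,dx'+\int\log^+|x-x'|\,dD(x').
\]
When $x$ increases by $h$, the first term increases by $2hV'(y_*)+o(1)$, since $V$ is smooth near $y_*$ and $hL/R\to0$. In the second, write $\log^+|v|=k_1(v)+k_2(v)$ with $k_2(v)=\log\max(|v|,L')$. The kernel $k_1$ is supported in $[-L',L']$ and has variation $O(\log N)$. By periodicity and \re{good}, $D(x'+h)-D(x')=O(1/Q)$ in the relevant range. So the $k_1$ part changes by $O(Q^{-1}\log N)$. The function $k_2(\cdot+h)-k_2$ has variation $O(h/L')$, which bounds the change of the other part. Both errors tend to $0$.

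\section{Local averages of the weights}

We prove Proposition 1. For $x\in\Lambda$ put
\[
Z(x)=\prod_jZ_j(x),\qquad Z_j(x)=\big((x-c_j)^2-\tfrac14\big)\exp\Big(-2\int_{I_j}\log|x-x'|\,d\sigma(x')\Big).
\]
Fix $\rho'\in(\rho,1)$. Stirling's formula in \re{wx} gives, uniformly for $y=x/R\in[-\rho',\rho']$,
\be
w(x)=C_N\,(1-y^2)^{-1/2}e^{U_\theta(y)}e^{-2RV(y)}Z(x)\,(1+o(1)). \label{wZ}
\ee
The mass outside this range is exponentially small by \re{crude}. We must find the local averages of $Z$.

Let $\epsilon_j$ be $c_j$ minus the $\sigma$-barycentre of $I_j$, so that $|\epsilon_j|\le\frac12+o(1)$. The factors $Z_j(x)$ are bounded above, and are bounded below for $x\in X$. For large $|x-c_j|$,
\be
\log Z_j(x)=-\frac{2\epsilon_j}{x-c_j}+O\big((x-c_j)^{-2}\big). \label{Zj}
\ee

\medskip\noindent
{\it Uniform integrability.} There is an exponent $b>1$ such that
\be
\sum_{x\in X}\big(Z(x)^b+Z(x)^{-b}\big)=O(R). \label{UI}
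\ee
We use the classical argument for exponentials of conjugate functions \cite{Zygmund}. Let $H(z)=-2\sum_j\epsilon_j/(z-c_j)$. For $Y\ge1$,
\[
|\Im H(x+iY)|\le(1+o(1))\sum_j\frac{Y}{(x-c_j)^2+Y^2}\le\pi\alpha_++O(1/Y)+o(1).
\]
Since $\alpha_+<\frac12$, we can fix $Y$ and $b>1$ so that $b|\Im H|$ is at most a constant less than $\pi/2$ for $\Im z\ge Y$. In this half-plane $\Re e^{\pm bH}$ is comparable to $|e^{\pm bH}|$. The Poisson formula at $i(Y+R)$, where $H=O(1)$, gives
\[
\int_{-2R}^{2R}e^{\pm b\Re H(x+iY)}dx=O(R).
\]
On this line $H'$ is bounded, and \re{Zj} gives $\log Z(x)=\Re H(x+iY)+O(1)$ for $x\in X$. This proves \re{UI}.

\medskip\noindent
{\it Equidistribution.} For integers $K,M$, let $Z^{K}(x)$ be the product of the $Z_j(x)$ with $|x-c_j|<K$. Define $\epsilon$ on $\Lambda+\frac12$ by $\epsilon(c_j)=\epsilon_j$ and $\epsilon=0$ elsewhere. By symmetry consider $x>0$, and let $\varphi(x)=\sigma([0,x])\bmod1$.

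Within a bounded distance of $x$, the density of $\sigma$ is $\alpha(x/R)+o(1)$. The points that were rounded lie, relative to $x$, within $o(1)$ of the progression $(\mathbb Z+\frac12-\varphi(x))/\alpha(x/R)$. Hence there are bounded functions $\Phi_{K,M}$ and $\Phi$, independent of $\theta$, with
\[
\min(Z^K(x),M)=\Phi_{K,M}(\varphi(x),\alpha(x/R))+o(1),\qquad
\epsilon(x+\tfrac12)=\Phi(\varphi(x),\alpha(x/R))+o(1).
\]
The only discontinuities of these functions occur where a point of the progression is an integer, and the formulas can fail only within $o(1)$ of them. For given $\alpha$ this concerns finitely many values of $\varphi$. Note that $\int_0^1\Phi\,d\varphi=\alpha\int_{-1/2}^{1/2}v\,dv=0$.

For fixed $i$ we have $\varphi(x+i)=\varphi(x)+i\alpha(x/R)+o(1)$. By (I), the limiting value of $\alpha(y)$ is irrational for almost every $y$. For such $y$, Weyl's theorem applies uniformly in the initial phase. The averages of the two quantities above over $d_0$ consecutive points near $Ry$ tend to the corresponding integrals over $\varphi$, as first $N\to\infty$ and then $d_0\to\infty$. By bounded convergence we conclude two things:

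(a) the averages of $\min(Z^K,M)$ over the windows in \re{window} converge in $L^1$ to $\int_0^1\Phi_{K,M}(\varphi,\alpha(y))\,d\varphi$;

(b) the moving average $\bar\epsilon$ of $\epsilon$ over $d_0$ points satisfies $\lim_{d_0\to\infty}\limsup_NR^{-1}\sum\bar\epsilon^{\,2}=0$.

\medskip\noindent
{\it Removing the truncations.} By \re{Zj}, $Z=Z^K\exp(-2\mathcal H_K\epsilon+O(1/K))$, where $\mathcal H_K$ is convolution with $\mathbf 1_{|v|>K}/v$ on $\mathbb Z+\frac12$. These truncated Hilbert transforms are bounded on square-summable sequences, uniformly in $K$. Summation by parts gives $\mathcal H_K(\epsilon-\bar\epsilon)=O(d_0/K)$ pointwise. With (b), the mean square of $\mathcal H_K\epsilon$ over $\Lambda$ tends to $0$ as $N\to\infty$ and then $K\to\infty$. The same is then true of the mean of $|\min(Z,M)-\min(Z^K,M)|$. By \re{UI}, the mean of $Z-\min(Z,M)$ is $O(M^{1-b})$.

For large $N$, the window averages of $Z$ are thus arbitrarily close in $L^1$ to the functions in (a), which depend on none of $N,d,\theta$. So they converge to an even function $c(y)$ that is independent of $d$ and $\theta$. By \re{alpha}, a proportion bounded below of the lattice points in a long window belongs to $X$. The Cauchy--Schwarz inequality, \re{UI} and Fatou's lemma then show that $1/c$ is integrable.

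Finally, $e^{-2RV}$ equals $1$ on $[-\rho,\rho]$ and tends to $0$ outside. Proposition 1 follows from \re{wZ} and \re{UI}, with $f_*=(1-y^2)^{-1/2}c(y)$.

\section{The bulk of the chain}

We turn to Proposition 2. Write $r=r(n/N)$ and
\be
q_n(z)=\sum_x\frac{w(x)p_n(x)}{z-x},\qquad G(z)=\sum_x\frac{w(x)p_n(x)^2}{z-x}=p_n(z)q_n(z).
\ee
In the upper half-plane, $\arg G$ is harmonic with values in $(-\pi,0)$. It suffices to find heights $\delta=\delta(N)\to0$ such that
\be
\arg G(Ry+iR\delta)\longrightarrow-\pi/2\quad\text{weakly on }(-r(t),r(t)). \label{refl}
\ee
Indeed, \re{crude} and \re{ubound} give $wp_n^2\le N^{O(1)}e^{-2R(V-V_r)}$, so every limit of $\mu_n$ is supported in $[-r(t),r(t)]$. By \re{refl} and the Poisson formula, the argument of its Stieltjes transform has the boundary values $-\pi$, $-\pi/2$, $0$ to the left of, on, and to the right of this interval. The transform is therefore $(z^2-r(t)^2)^{-1/2}$, which is that of $\omega_{r(t)}$.

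In this section $t>0$. We prove convergence in measure in \re{refl}, with $R\delta=\ell$. By symmetry and (I), it is enough to work on a compact interval $I\subset(0,r(t))\setminus\{\rho\}$ near which $\alpha'\ne0$. There we can write $\beta_r=f(\alpha)$. If $t<1/2$ we may also assume $f''\ne0$, again by (I). These bounds are uniform for large $N$.

\medskip\noindent
{\it Resonances are rare.} Let $\|\cdot\|$ be the distance to the nearest integer and fix a small $\eps>0$. Call $y\in I$ \emph{typical} if
\begin{itemize}
\item $Ry$ lies in a good block, at distance at least $L/\log N$ from its ends;
\item $u(Ry+i\ell)\le\log^2N$;
\item $\|h\beta_r(y)\|\ge\eps$, where $h$ is the period of the block.
\end{itemize}
The other points of $I$ form a set of measure $O(\sqrt\eps)+o(1)$.

The function $u$ is nonnegative and harmonic off $[-R,R]$, including at infinity. By \re{ubound}, Harnack's inequality and the Poisson formula, $\int_{-1}^1u(Ry+i\ell)\,dy=O(\log N)$. So the second condition fails on a set of measure $o(1)$.

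Put $K=\eps^{-1/2}$. Let $h'\le Q<h''$ be consecutive denominators in the continued fraction of an irrational $\alpha$. They are coprime, so one is odd, and both $\|h'\alpha\|$ and $\|h''\alpha\|$ are less than $1/Q$. The set of $\alpha\in(0,1)$ with $h'<Q/K$ has measure at most $2/K$. So has the set with $h''>KQ$, since there $\|h'\alpha\|<1/(KQ)$. Over a block meeting $RI$, the function $h\alpha(x/R)$ varies by $O(KQL/N)=o(1/Q)$ when $h\le KQ$. Hence, outside a set of measure $O(1/K)+o(1)$, the first condition holds with $h\le KQ$.

If the third condition then fails, we have $|\alpha(y)-k/h|\le2/(hQ)$ and $\|hf(k/h)\|<2\eps$. We claim that for each odd $h\ge Q/\log N$ there are at most $(O(\eps)+o(1))h$ such $k$. Summing over $h\le KQ$ then gives a set of measure $O(K\eps)+o(1)$, as required.

For $t<1/2$ and a fixed integer $j\neq0$, the phase $k\mapsto jhf(k/h)$ has second derivative of exact order $1/h$. Van der Corput's second derivative test bounds the corresponding exponential sum by $O(\sqrt h)$. So $hf(k/h)$ is equidistributed modulo $1$, and the claim follows.

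For $t=1/2$ write $f(\alpha)=\frac12-\alpha-\kappa'g(\alpha)$ with $\kappa'=\kappa([r,1])\to0$. Here $g(\alpha(y))$ is the $\kappa$-average of $\omega_s(y)$ over $[r,1]$, or $\omega_1(y)$ if $r=1$. It tends to $\omega_1(y)$ in $C^1$, so $g$ and $|g'|$ are bounded above and below. Because $h$ is odd,
\[
hf(k/h)\equiv\tfrac12-h\kappa'g(k/h)\pmod 1 .
\]
If $h\kappa'\max g<1/4$, no $k$ is counted. Otherwise the right side is monotone in $k$, has steps of exact order $\kappa'$, and comes near $O(h\kappa')$ integers. Each of them accounts for $O(1+\eps/\kappa')$ values of $k$, for a total of $O(h(\eps+\kappa'))$. This proves the claim. The bi-lattice, whose period is an even number of grid steps, is resonant at this very place, in agreement with \re{para}.

\medskip\noindent
{\it Translation by one period.} It remains to show that
\be
\arg G(x_*+i\ell)\to-\pi/2 \label{typ}
\ee
along any sequence of typical points $y_*=x_*/R$. Put $\Omega=e^{hV'(y_*)}$ and consider the real rational function
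\be
F(z)=\Omega^{-1}p_n(z+h)q_n(z)-\Omega\,p_n(z)q_n(z+h). \label{F}
\ee
The idea is that its poles near $x_*$ almost cancel. With $h=1$ and smooth weights, such a cancellation underlies the discrete loop equations of \cite{BGG}.

Use the variable $\zeta=(z-x_*)/\ell$. Take the rectangle with horizontal sides $\Im\zeta=\pm1$ and with vertical sides through the points of $\Lambda+\frac12$ nearest to $x_*\pm\ell\log^2N$. For $x$ inside it, $x\in X$ if and only if $x+h\in X$. With $\psi=\sqrt w\,p_n$, the estimate \re{ratio} gives
\be
\operatorname{Res}_xF=p_n(x)p_n(x+h)\big(\Omega^{-1}w(x)-\Omega w(x+h)\big)=o(1)\big(\psi(x)^2+\psi(x+h)^2\big). \label{res}
\ee

On the top side, and on its translate by $h$, Harnack's inequality gives $u=O(\log^6N)$ and $|\nabla u|=O(\ell^{-1}\log^6N)$. By \re{u},
\[
\frac{p_n'(z)}{p_n(z)}=\int\frac{\beta_r(y)\,dy}{z/R-y}+O(|\nabla u|)=V'(y_*)-i\pi\beta_r(y_*)+o(1/h).
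\]
We have used that $\beta_r$ is smooth near $I$, uniformly in $N$, and that $V_r=V$ there. Thus
\[
\frac{p_n(z+h)}{p_n(z)}=\Omega\,e^{-i\pi h\beta_r(y_*)}(1+o(1)).
\]
Since $\arg G$ is bounded, $G'/G=O(1/\ell)$ at this height, and $G(z+h)=G(z)(1+o(1))$. On the top side we therefore have, uniformly,
\be
F(z)=\big(-2i\sin(\pi h\beta_r(y_*))+o(1)\big)\,G(z). \label{top}
\ee

Fix an integer $j\ge0$ and integrate $\zeta^je^{-\cosh\zeta}F(z)$ around the rectangle. On the vertical sides, $|q_n|\le2$ and $|p_n|\le e^{O(N)}$ by \re{ubound}, while $|e^{-\cosh\zeta}|\le\exp(-ce^{\log^2N})$ with $c>0$. These sides are negligible compared with $|G(x_*+i\ell)|\ge c'N^{-2}$. By \re{res}, the sum of the residues is
\[
o(1)\sum_x\frac{\psi(x)^2}{1+(x-x_*)^2/\ell^2}=o(1)\,\ell\,|\Im G(x_*+i\ell)| .
\]
The integrals along the two horizontal sides, taken from left to right, are complex conjugates. Put $\tilde G(\zeta)=G(x_*+\ell\zeta)/|G(x_*+i\ell)|$. These functions map the upper half-plane to the lower one and have modulus $1$ at $i$. They form a normal family and are $O(|\zeta|^2)$ on $\Im\zeta=1$. The sine in \re{top} is bounded away from $0$, so every limit $\tilde G_\infty$ satisfies
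\be
\Re\int_{\Im\zeta=1}\zeta^je^{-\cosh\zeta}\,\tilde G_\infty(\zeta)\,d\zeta=0,\qquad j=0,1,2,\dots
\ee

Move the contour down to the real axis, where $\tilde G_\infty$ has a boundary value in the sense of tempered distributions. The distribution $e^{-\cosh\xi}\,\Re\tilde G_\infty(\xi+i0)$ has an entire Fourier transform and all its moments vanish, so it is zero. By reflection, $\tilde G_\infty$ extends to an entire function that is purely imaginary on the real axis. Its argument is then a bounded harmonic function with boundary value $-\pi/2$ almost everywhere, so $\tilde G_\infty=-i$. This proves \re{typ}. Since $\eps$ was arbitrary, \re{refl} holds for $t>0$.

\section{The ends of the chain}

Now let $n\to\infty$ with $n/N\to0$, so that $r(t)=\rho$. Here we adapt the value distribution argument of Breimesser and Pearson \cite{BP} and Remling \cite{Remling}. We work in the variable $y=x/R$, rescaling $p_n$ and $G$ accordingly, and take $\delta=(nN)^{-1/2}$. Then $N\delta\to\infty$ and $n\delta\to0$.

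Let $S_N$ and $S$ be the Stieltjes transforms of $\mu_0$ and of $f_\theta(y)\,dy$. Proposition 1, applied with $1\ll d\ll N\delta$, shows that the Poisson integral of $\mu_0$ at height $\delta$ tends to $f_\theta$ in $L^1$. By the weak type inequality for the Hilbert transform,
\be
S_N(y+i\delta)\to S(y):=S(y+i0)\quad\text{in measure.} \label{SN}
\ee
Note that $\Im S(y)=-\pi f_\theta(y)<0$ almost everywhere on $(-\rho,\rho)$.

Let $\xi_1,\dots,\xi_n$ be the zeros of $p_n$, and let $S^{(n)}$ be the Stieltjes transform of the $n$-point Gauss quadrature for $\mu_0$, which has these nodes. Then
\be
G=p_n^2\,\big(S_N-S^{(n)}\big). \label{GS}
\ee
The quadrature shares its first $2n$ moments with $\mu_0$, so $S^{(n)}\to S$ locally uniformly in the upper half-plane.

Put $M=(n\delta)^{-1/2}\to\infty$ and discard the points within $M\delta$ of some $\xi_i$. They form a set of measure $o(1)$. Over the remaining set, $|\Im S^{(n)}(y+i\delta)|$ has integral $O(1/M)$. On that set we also have, modulo $\pi$,
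\[
\arg p_n(y+i\delta)=\sum_i\frac{\delta}{y-\xi_i}+O\Big(\sum_i\frac{\delta^2}{(y-\xi_i)^2}\Big).
\]
The error has integral $O(n\delta/M)$. By the weak type inequality, the first sum exceeds $\eps$ in modulus on a set of measure $O(n\delta/\eps)$. Thus the factor $p_n^2$ in \re{GS} has argument $o(1)$ in measure. With \re{SN} we get
\be
\arg G(y+i\delta)-\arg\Big(S(y)-\overline{S^{(n)}(y+i\delta)}\Big)\to0\quad\text{in measure on }(-\rho,\rho). \label{argG}
\ee

For fixed $s$ with $\Im s<0$, the function $z\mapsto\arg\big(s-\overline{S^{(n)}(z+i\delta)}\big)$ is harmonic in the upper half-plane, with values in $(-\pi,0)$. It converges to $\arg\big(s-\overline{S(z)}\big)$, so its boundary values converge weakly. It is Lipschitz in $s$, uniformly in $N$ and $z$, when $\Im s$ stays away from $0$. Approximating $S(y)$ by simple functions, we see that the second term of \re{argG} converges weakly to
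\[
\arg\big(S(y)-\overline{S(y)}\big)=-\pi/2 .
\]
This is \re{refl} for $t=0$. Proposition 2, and with it Theorems 1 and 2, are proved.

\section{Conclusions}

We have determined which positive continuous profiles are limits of zero-field $XX$ chains with PST in linear time. The only restrictions are those of the classical motion. We have also found the sharp relation \re{main} between the range of the couplings and the speed of exact transfer. The chains come from spectral surgery on the Krawtchouk chain, with pairs of levels removed in a pattern whose period is odd and changes along the spectrum. This prevents defects like the one at the centre of the para-Krawtchouk chain from building up at any site.

The results are asymptotic, and the proof gives no rate of convergence. It would be useful to know the size of the corrections to the profile for finite $N$. We have also not settled whether magnetic fields that widen the spectrum beyond $4\max_nJ_n$ can improve the constant in \re{main}.

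\end{document}
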